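# Domino tilings of Aztec pillows: a product formula and the conjectures of Propp, Tong and Hanusa

Claude

*Autonomous unpublished manuscript*

**Abstract.** Problem 13 of Propp's 1996 list asks for the number of domino tilings of the regions he called pillows. We show that this number is a product over the triangles inscribed in a regular polygon. The formula proves Propp's conjecture that the count is a perfect square times a term of an explicit linearly recurrent sequence. It also proves Tong's divisibility conjecture and gives exact asymptotics. We then prove Hanusa's extension of Propp's conjecture to pillows of every odd step length, with an explicit small factor.

## 1. Introduction

Identify the unit cells of the square grid with the points of $\mathbb Z^2$. Call $(x,y)$ black if $x+y$ is even, and white otherwise. For odd $q=2r+1\ge3$ and $n\ge1$, the *$q$-pillow* of order $n$ is

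$$P_n^q=\{(x,y):\ -1\le x+y\le 2n-1,\quad 0\le x-qy\le 2n+q-1\}.$$

For $k\ge0$, its row $y=k$ is $qk\le x\le 2n-1-k$, and its row $y=-1-k$ is $k\le x\le 2n-1-qk$. Propp's "even pillows", now called Aztec pillows, are the regions $P_n=P_n^3$. Here is $P_5$:

```
      XX
   XXXXXX
XXXXXXXXXX
XXXXXXXXXX
 XXXXXX
  XX
```

Write $\mathrm M(R)$ for the number of domino tilings of $R$. The sequence $\mathrm M(P_n)$ begins $2,5,20,117,1024,13357$.

### Previous work

Propp [10, Problem 13] asked for a general formula for $\mathrm M(P_n)$. He conjectured that $\mathrm M(P_n)$ is a perfect square times $s_n$, where, in our indexing,

$$\sum_{k\ge0}s_{2k+2}x^k=\frac{5+3x+x^2-x^3}{1-2x-2x^2-2x^3+x^4},\qquad \sum_{k\ge0}s_{2k+3}x^k=\frac{5+6x+3x^2-2x^3}{1-2x-2x^2-2x^3+x^4}.\tag{1}$$

Tong conjectured that $\mathrm M(P_m)$ divides $\mathrm M(P_n)$ whenever $m+3$ divides $n+3$; see [8, 14].

Hanusa [2, Conjecture 6.1] conjectured that, for every odd $q$, the number $\mathrm M(P_n^q)$ is "a larger number squared times a smaller number". He observed damped oscillations in the ratios of the smaller numbers, and for $q=5$ found no linear recurrence of order up to 20.

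The strongest proved results I know are Hanusa's determinant expression for the count [2] and the fact that it is a sum of two squares (Hanusa [3]; see also Jockusch [4]). Kotěšovec [9, A112833] recorded the numerical value $\mathrm M(P_n)^{1/n^2}\to1.2211384384\ldots$. I know of no earlier closed formula and no proof of any of the three conjectures.

### New results

Let $Z_n^q(v)=\sum_T v^{\mathrm{vert}(T)/2}$, where $T$ runs over the tilings of $P_n^q$ and $\mathrm{vert}(T)$ is the number of vertical dominoes. Put $Z_n=Z_n^3$.

Let $\mathcal T_N$ be the set of three-element sets of $N$-th roots of unity, taken up to rotation.

**Theorem 1.** *Let $n\ge1$ and $N=n+3$. Then*

$$Z_n(v)=\prod_{\{\zeta_1,\zeta_2,\zeta_3\}\in\mathcal T_N}\bigl(1+v\,|\zeta_1+\zeta_2+\zeta_3|^2\bigr).\tag{2}$$

*In particular,*

$$\mathrm M(P_n)=\prod_{\substack{a,b,c\ge1\\a+b+c=N}}\Bigl(2-8\cos\frac{\pi a}N\cos\frac{\pi b}N\cos\frac{\pi c}N\Bigr)^{1/3}.\tag{3}$$

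**Corollary 2.** *Let $N=n+3$.*

(a) *We have $\mathrm M(P_n)=\ell_n^2s_n$, where $\ell_n$ is an integer and*
$$s_n=\prod_{1\le j<N/2}\Bigl(1+\bigl(1+2\cos\tfrac{2\pi j}N\bigr)^2\Bigr).$$
*These numbers $s_n$ satisfy (1).*

(b) *If $m+3$ divides $n+3$, then $Z_m(v)$ divides $Z_n(v)$ in $\mathbb Z[v]$. In particular, $\mathrm M(P_m)$ divides $\mathrm M(P_n)$.*

(c) *Let $\mathfrak m$ be the mean of $\log(1+|1+x+y|^2)$ over $|x|=|y|=1$. For some $\gamma>0$,*
$$\mathrm M(P_n)=10^{1/3}\,(3+\sqrt5)^{-N/2}\,e^{\mathfrak mN^2/6}\,\bigl(1+O(e^{-\gamma N})\bigr).$$

For general $q$ we need the polynomials $G_k(\theta)=\prod_{1\le j<k/2}(\theta-2\cos\frac{2\pi j}k)$. They satisfy

$$G_k(X^2+X^{-2})=\begin{cases}(X^k-X^{-k})/(X-X^{-1}),&k\text{ odd},\\ (X^k-X^{-k})/(X^2-X^{-2}),&k\text{ even}.\end{cases}\tag{4}$$

Throughout, $i=\sqrt{-1}$.

**Theorem 3.** *Let $q=2r+1\ge3$. The equation $G_q(\theta)=i$ has $r$ distinct roots $\theta_1,\dots,\theta_r$. For $n>r$, put*

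$$s_{n,q}=\left|\frac{\det\bigl(G_{n+r+2k}(\theta_j)\bigr)_{1\le j,k\le r}}{\prod_{j<k}(\theta_k-\theta_j)}\right|^2.\tag{5}$$

(a) *The number $s_{n,q}$ is an integer, and $\mathrm M(P_n^q)=\ell_{n,q}^2\,s_{n,q}$ for a positive integer $\ell_{n,q}$.*

(b) *Along each parity class of $n$, the sequence $s_{n,q}$ satisfies a linear recurrence with constant coefficients, of order at most $4^r$.*

(c) *For fixed $q$, $\log\ell_{n,q}$ has order $n^2$, whereas*
$$\lim_{n\to\infty}\frac{s_{n+2,q}}{s_{n,q}}=\exp\left(\frac1\pi\int_0^\pi\log\Bigl(1+\frac{\sin^2q\phi}{\sin^2\phi}\Bigr)d\phi\right).$$

For $n\le r$ the pillow is just a $2\times2n$ rectangle. For $q=5$ and $n=3,\dots,7$, formula (5) gives $13,13,29,34,100$, which are Hanusa's empirical values [9, A112838]. For $q=5$, part (b) gives a recurrence of order at most 32 for the whole sequence, which is consistent with his search.

### Method

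As in Lai's paper [7], we weight the tiles, and place the region in a family of dented regions that is closed under Kuo's graphical condensation [6]. Our family consists of dented strips, and condensation expresses $Z_n(v)$ as a resultant (Section 2). The weight is essential, because we evaluate the resultant by finding its zeros in $v$ (Section 3). Section 4 proves Corollary 2. Section 5 proves Theorem 3 by a separate argument that uses the translation symmetry of the strip.

We record one simple fact first. Every row of a pillow has even length, so the part above any horizontal grid line has equally many black and white cells. Hence exactly half of the vertical dominoes crossing that line have a black upper cell. Therefore $Z_n^q(v)$ is the tiling generating function in which *vertical dominoes with black upper cell have weight $v$, and all other dominoes have weight 1*. In particular, $Z_n^q\in\mathbb Z[v]$ and $Z_n^q(0)=1$.

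## 2. Condensation in a dented strip

In this section $q=3$, dominoes carry the weights just described, and $\mathrm M$ denotes the weighted count of tilings or perfect matchings. Put

$$d=\lfloor n/2\rfloor+1,\qquad \varepsilon=n-2\lfloor n/2\rfloor.$$

We use the following form of condensation.

**Kuo's theorem** [6, §5]. *Let $\Gamma$ be an edge-weighted plane bipartite graph with equally many black and white vertices. Let $\alpha,\beta,\gamma,\delta$ appear in this cyclic order on a face, with $\alpha,\beta$ white and $\gamma,\delta$ black. Then*

$$\mathrm M(\Gamma)\,\mathrm M(\Gamma-\{\alpha,\beta,\gamma,\delta\})=\mathrm M(\Gamma-\{\alpha,\delta\})\,\mathrm M(\Gamma-\{\beta,\gamma\})-\mathrm M(\Gamma-\{\alpha,\gamma\})\,\mathrm M(\Gamma-\{\beta,\delta\}).$$

### Bricks and paths

Consider the strip $S=\{(x,y):-1\le x-3y\le2n+2\}$. It is partitioned into *bricks* $\{(x-1,y),(x,y)\}$ with $(x,y)$ black. We name a brick by its black cell. Its *height* is $(x-3y)/2\in\{0,\dots,n+1\}$. The bricks of height 0 consist of the cells

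$$w_a=(3a-1,a),\qquad b_a=(3a,a)\qquad(a\in\mathbb Z).$$

Take a finite union of bricks. Delete the white cells of $k$ bricks, called sources, and the black cells of $k$ bricks, called sinks. Given a tiling of what remains, draw a step from one brick to another whenever the black cell of the first is paired with the white cell of the second. The possible steps are:

| step | change of height | weight |
|---|---|---|
| $(2,0)$ | $+1$ | $1$ |
| $(1,-1)$ | $+2$ | $v$ |
| $(1,1)$ | $-1$ | $1$ |

An intact brick is either a domino of the tiling, or has one incoming and one outgoing step. There are no cycles, since $x$ increases. So tilings correspond bijectively, preserving weight, to families of $k$ disjoint paths from the sources to the sinks. A brick that is both a source and a sink is a path of length zero.

Both $x+y$ and $x-y$ weakly increase along a path.

For $k,j\ge0$, define

$$F(k,j)=\mathrm M\bigl(S-\{w_0,\dots,w_{k-1}\}-\{b_{j+k-1},\dots,b_{j+2k-2}\}\bigr).$$

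Here $S$ is truncated to the rows $|y|\le L$, with $L$ large. The path description shows that the value does not depend on $L$, and that it is unchanged when all the dents are translated by $(3,1)$.

We have $F(0,j)=1$. Put $\mu_j=F(1,j)$, the total weight of the paths in $S$ from $b_0$ to $b_j$.

**Lemma 4.** $Z_n(v)=F(d,\varepsilon)$.

*Proof.* Let $R$ be the union of the bricks of $S$ whose black cell satisfies $0\le x+y\le2n$. The black cells of $S$ on the line $x+y=2n$ are $c_a=(2n-a,a)$ for $0\le a<d$. By the definition of the pillow,

$$P_n=R-\{w_0,\dots,w_{d-1}\}-\{c_0,\dots,c_{d-1}\}.$$

So $Z_n$ counts families of disjoint paths in $S$ from $b_0,\dots,b_{d-1}$ to $c_0,\dots,c_{d-1}$.

Extend the path ending at $c_a$ by $n-2a$ steps $(1,1)$, so that it ends at $b_{n-a}$. The extended paths are disjoint and have the same weights. Their endpoints are the sinks of $F(d,\varepsilon)$, because $\varepsilon+2d-2=n$.

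Conversely, take a family counted by $F(d,\varepsilon)$. Each path starts in $x+y\le2n$ and ends in $x+y\ge2n$, and each step changes $x+y$ by 0 or 2. So each of the $d$ paths contains one of the $d$ cells $c_a$, and hence exactly one. The sum of $x-y$ over the cells $c_a$ equals its sum over the sinks $b_{n-a}$. Since $x-y$ never decreases, every step after a cell $c_a$ is $(1,1)$. ∎

**Lemma 5.** *For $0\le k\le d$ and $j\ge0$, we have $F(k,j)=\det(\mu_{j+a+b})_{0\le a,b<k}$.*

*Proof.* The cases $k=0,1$ hold by definition. For $k\ge2$, let $\Gamma$ be the dual graph of

$$S-\{w_1,\dots,w_{k-2}\}-\{b_{j+k},\dots,b_{j+2k-3}\}.$$

The vertices $w_0,w_{k-1},b_{j+k-1},b_{j+2k-2}$ lie in this order on the outer face, since the upward vertical rays from them miss the rest of $\Gamma$. Apply Kuo's theorem to these four vertices. Up to translation, all six regions belong to our family, and we get

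$$F(k-2,j+2)\,F(k,j)=F(k-1,j+2)\,F(k-1,j)-F(k-1,j+1)^2.$$

By the Desnanot–Jacobi identity, the determinants satisfy the same recurrence. The lemma follows by induction on $k$, provided that $F(k,j)\ne0$ for $k\le d$.

To see this, for $0\le a<k$ start at $b_{k-1-a}$. Take $2a$ steps $(2,0)$, then $j$ copies of the pair of steps $(2,0),(1,1)$, then $2a$ steps $(1,1)$. This path ends at $b_{j+k-1+a}$. Its height is at most $2k-1\le n+1$.

On each such path, the height is a function of $x+y$. Over the whole range of path $a$, path $a+1$ is exactly two units higher. So the paths are disjoint. ∎

### The resultant

Define $Q_m\in\mathbb Z[u,v]$ by $Q_{-2}=Q_{-1}=0$, $Q_0=1$ and

$$Q_m=Q_{m-1}-uQ_{m-2}-uvQ_{m-3}\qquad(m\ge1).\tag{6}$$

By induction, $\deg_uQ_m=\lfloor m/2\rfloor$. The leading coefficients of $Q_{2k}$ and $Q_{2k+1}$ are $(-1)^k$ and $(-1)^k(k+1+kv)$ respectively.

**Proposition 6.** $Z_n(v)=\pm\operatorname{Res}_u(Q_{n+1},Q_{n+2})$.

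*Proof.* Let $A_m$ be the transfer matrix on the heights $0,\dots,m-1$ in which the height changes $+1,+2,-1$ have weights $u,uv,1$. The exponent of $u$ records the increase of $(x-y)/2$, which is $j$ for a path from $b_0$ to $b_j$.

The only simple cycles through the top height use the top two heights, with weight $u$, or the top three heights, with weight $uv$. Thus $\det(I-A_m)$ satisfies (6) and equals $Q_m$. By Cramer's rule,

$$\sum_{j\ge0}\mu_ju^j=\bigl((I-A_{n+2})^{-1}\bigr)_{00}=\frac{Q_{n+1}}{Q_{n+2}}.$$

Consider the reversed polynomials $p(X)=X^dQ_{n+2}(1/X,v)$ and $f(X)=X^{d-1+\varepsilon}Q_{n+1}(1/X,v)$. Then $p$ is monic of degree $d$. The coefficient of $X^{-1-a}$ in the expansion of $f/p$ at infinity is $\mu_{\varepsilon+a}$.

We now use a classical identity. For any monic $p$ with simple roots $\alpha_1,\dots,\alpha_d$ and any polynomial $f$, the coefficient of $X^{-1-a}$ in $f/p$, for $a\ge0$, is $\sum_l\alpha_l^af(\alpha_l)/p'(\alpha_l)$. So the $d\times d$ Hankel determinant of these coefficients is

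$$\prod_{l<l'}(\alpha_l-\alpha_{l'})^2\prod_l\frac{f(\alpha_l)}{p'(\alpha_l)}=\pm\operatorname{Res}(p,f).$$

By continuity, the determinant equals $\pm\operatorname{Res}(p,f)$ for every monic $p$ of degree $d$. Reversing both polynomials changes the resultant by at most a sign. Lemmas 4 and 5 finish the proof. ∎

## 3. Proof of Theorem 1

Put $N=n+3$ and

$$\mathcal R=\mathbb C[u,v]/(Q_{N-2},Q_{N-1}),\qquad \chi(z)=z^3-z^2+uz+uv.$$

The $Q_m$ are the complete symmetric polynomials in the roots of $\chi$. The same two relations occur in the quantum cohomology of the Grassmannian $\mathrm{Gr}(3,N)$, where their solution by roots of unity is well known (see Rietsch [11]). We prove what we need directly.

Induction using (6) gives, for $m\ge1$,

$$z^m\equiv Q_{m-2}\,z^2+(Q_{m-1}-Q_{m-2})\,z-uv\,Q_{m-3}\pmod{\chi}.$$

Hence, over any $\mathbb C[u,v]$-algebra,

$$Q_{N-2}=Q_{N-1}=0\iff\chi(z)\text{ divides }z^N-c\text{ for some constant }c.\tag{7}$$

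**Step 1: the common zeros.** Let $(u,v)\in\mathbb C^2$ satisfy (7). Then $c\ne0$, since $\chi\ne z^3$. So the roots of $\chi$ are distinct, have the same $N$-th power, and have sum 1. Dividing them by an $N$-th root of $c$ gives a well-defined class in $\mathcal T_N$ with nonzero sum.

Conversely, take a class $\{\zeta_1,\zeta_2,\zeta_3\}$ with elementary symmetric functions $e_1\ne0$, $e_2$, $e_3$. Its only rescaling with sum 1 is $\{\zeta_j/e_1\}$. These numbers are the roots of $\chi$ exactly when $u=e_2/e_1^2$ and $uv=-e_3/e_1^3$. Since $e_2=e_3\overline{e_1}\ne0$, these equations have a unique solution. It has $u\ne0$ and

$$v=-\frac{e_3}{e_1e_2}=-\frac1{|\zeta_1+\zeta_2+\zeta_3|^2}.\tag{8}$$

So the common zeros of $Q_{N-2}$ and $Q_{N-1}$ correspond bijectively to the classes in $\mathcal T_N$ with nonzero sum. In particular, $\mathcal R$ is finite-dimensional. The elements $u$ and $c=-uvQ_{N-3}$ vanish at no common zero, so they are units of $\mathcal R$.

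**Step 2: $\mathcal R$ has no nonzero nilpotents.** Adjoin to $\mathcal R$ a root of $\chi$, and then a root of the remaining quadratic factor. The resulting algebra $\mathcal S$ is free of rank 6 over $\mathcal R$, so it contains $\mathcal R$. In $\mathcal S$ we have $\chi=(z-z_1)(z-z_2)(z-z_3)$.

By (7), $z_j^N=c$. So the $z_j$ are units, and the elements $\rho_2=z_2/z_1$ and $\rho_3=z_3/z_1$ satisfy $\rho_2^N=\rho_3^N=1$.

In a finite-dimensional algebra, the inverse of a unit is a polynomial in that unit. Hence the $\mathbb C$-subalgebra generated by $\rho_2,\rho_3$ contains $z_1=(1+\rho_2+\rho_3)^{-1}$. It therefore also contains

$$z_2,\qquad z_3,\qquad u=z_1z_2+z_1z_3+z_2z_3,\qquad v=-z_1z_2z_3/u,$$

and so it equals $\mathcal S$. Thus $\mathcal S$ is a quotient of $\mathbb C[\rho_2,\rho_3]/(\rho_2^N-1,\rho_3^N-1)\cong\mathbb C^{N^2}$, and has no nonzero nilpotents.

Consequently $\mathcal R$ is a product of copies of $\mathbb C$, one for each common zero.

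**Step 3: the resultant.** One of $Q_{N-2},Q_{N-1}$ has even index, and hence leading coefficient $\pm1$ in $u$. Call it $Q$, and call the other one $Q'$. Up to sign, their resultant is the determinant of multiplication by $Q'$ on the free $\mathbb C[v]$-module $\mathbb C[u,v]/(Q)$.

The cokernel of this map is $\mathcal R$. By the Smith normal form, the determinant is a nonzero constant times the characteristic polynomial of $v$ acting on $\mathcal R$. By Steps 1 and 2, the roots of that polynomial are the numbers (8), one for each class with nonzero sum.

Proposition 6 and $Z_n(0)=1$ now give (2). A class with zero sum contributes the factor 1.

Finally, recording the three arcs of a triangle identifies $\mathcal T_N$ with the positive triples $(a,b,c)$ of sum $N$, up to cyclic shift. We have

$$|\zeta_1+\zeta_2+\zeta_3|^2=3+2\cos\tfrac{2\pi a}N+2\cos\tfrac{2\pi b}N+2\cos\tfrac{2\pi c}N=1-8\cos\tfrac{\pi a}N\cos\tfrac{\pi b}N\cos\tfrac{\pi c}N.$$

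Each class corresponds to three triples, except the equilateral class, whose factor is 1. This proves (3). ∎

*Example.* For $n=3$ the classes are $(1,1,4)$, $(1,2,3)$, $(1,3,2)$ and $(2,2,2)$. So $Z_3(v)=(1+4v)(1+v)^2$ and $\mathrm M(P_3)=20$.

## 4. Proof of Corollary 2

**(a)** Complex conjugation acts on $\mathcal T_N$ and preserves the factors in (2). It fixes the isosceles classes (including the equilateral one) and pairs off the scalene classes.

Set $v=1$, and let $\ell_n$ be the product of one factor from each scalene pair. The Galois group of the $N$-th cyclotomic field commutes with conjugation, so it permutes these pairs and their factors. Thus $\ell_n$ is a rational algebraic integer, that is, an integer.

The isosceles classes are represented once each by $\{1,e^{\pm2\pi ij/N}\}$ with $1\le j<N/2$. Their total contribution is the stated product, which equals $|G_N(\theta)|^2$ at $\theta=-1+i$.

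By (4), $G_{N+2}=\theta G_N-G_{N-2}$. Write $\theta=\tau+\tau^{-1}$. As $N$ runs through $N_0+2k$, the value $G_N(\theta)$ is a linear combination of $\tau^{k}$ and $\tau^{-k}$. Hence $|G_N(\theta)|^2$ is a linear combination of the $k$-th powers of $(\tau\bar\tau)^{\pm1}$ and $(\tau/\bar\tau)^{\pm1}$. These four numbers are the roots of

$$x^4-|\theta|^2x^3+(\theta^2+\bar\theta^2-2)x^2-|\theta|^2x+1=x^4-2x^3-2x^2-2x+1.$$

This gives the denominator in (1). The numerators follow from the initial values:

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $G_{n+3}(\theta)$ | $-2-i$ | $-1-2i$ | $3-2i$ | $4$ | $1+6i$ | $-3+6i$ | $-10-3i$ | $-7-9i$ |
| $s_n$ | 5 | 5 | 13 | 16 | 37 | 45 | 109 | 130 |

**(b)** Suppose $N'=m+3$ divides $N$. A rotation taking one triangle of $N'$-th roots of unity to another is multiplication by an $N'$-th root of unity. So $\mathcal T_{N'}$ embeds in $\mathcal T_N$. By (2), $Z_n/Z_m$ is a polynomial whose coefficients are algebraic integers. It also lies in $\mathbb Q(v)$, so it lies in $\mathbb Z[v]$.

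**(c)** Let $f(x,y)=1+|1+x+y|^2$. By (2), $\mathrm M(P_n)^6$ is the product of $f(x,y)$ over the pairs of $N$-th roots of unity for which $1,x,y$ are distinct.

The function $\log f$ is real-analytic on the torus, so its Fourier coefficients decay exponentially. Its sum over all $N^2$ pairs is therefore $\mathfrak mN^2+O(e^{-\gamma N})$.

The excluded pairs lie on the three circles $x=1$, $y=1$ and $x=y$. Any two of these meet only at $(1,1)$, where $f=10$. On each circle $f=6+4\cos\phi$, whose logarithm is analytic with mean $\log(3+\sqrt5)$. Hence

$$6\log\mathrm M(P_n)=\mathfrak mN^2-3N\log(3+\sqrt5)+2\log10+O(e^{-\gamma N}).\qquad∎$$

*Remark.* On the torus, $xy\,f(x,y)=(1+x)(1+y)(x+y)+2xy$. The Mahler measure of this polynomial is one of the conductor 20 cases of Boyd's conjectures, proved by Rogers and Zudilin [12]: $\mathfrak m=15L(E_{20},2)/\pi^2$, where $E_{20}$ is an elliptic curve of conductor 20. So Kotěšovec's constant is $\exp\bigl(5L(E_{20},2)/(2\pi^2)\bigr)$.

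## 5. Proof of Theorem 3

Fix $q=2r+1$ and $n>r$, and put $m=n+r$. The *level* of a cell is $x-qy$. On $P_n^q$ it lies in $[0,2m]$, and it is even exactly on the black cells.

Identify the cell $(x,y)$ with the monomial $X^xY^y$. Let $B$ and $W$ be the $\mathbb Q$-spans of the black and white cells of $P_n^q$.

For a linear map $A(\eta)=A_0+\eta A_1$ with $A_0$ invertible, put

$$\operatorname{Det}A=\det\bigl(A_0^{-1}A(\eta)\bigr).$$

This polynomial in $\eta$ has constant term 1 and does not depend on a choice of bases. It is multiplicative for block triangular maps with square diagonal blocks.

### Step 1: a Kasteleyn determinant

Define $K(\eta):B\to W$ as follows: multiply by

$$X-X^{-1}+\eta\,(Y^{-1}-Y),$$

then discard all monomials whose level is outside $[0,2m]$. The result lies in $W$, because the black cells satisfy $0\le x+y\le2n-2$.

This is a Kasteleyn matrix [5], and the nonzero terms of $\det K$ correspond to tilings. Replacing two horizontal dominoes in a $2\times2$ square by two vertical ones changes the sign of the permutation, and replaces a factor $-1$ by $-\eta^2$. So it multiplies the term by $-\eta^2$. All tilings of a simply connected region are connected by such flips [13]. Hence $K(0)$ is invertible and

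$$\operatorname{Det}K=Z_n^q(-\eta^2).$$

### Step 2: the half-turn

This step follows the idea of Jockusch [4]. The half-turn $\sigma(x,y)=(2n-1-x,-1-y)$ preserves the pillow and the colours, and $K\sigma=-\sigma K$. Write $B^\pm$ and $W^\pm$ for its eigenspaces. Then $K$ is the direct sum of

$$K_1:B^-\to W^+\qquad\text{and}\qquad K_2:B^+\to W^-.$$

The substitution $J:Y\mapsto-Y$ anticommutes with $\sigma$ and satisfies $JK(\eta)J=K(-\eta)$. Therefore $\operatorname{Det}K_2(\eta)=\operatorname{Det}K_1(-\eta)$, and

$$Z_n^q(-\eta^2)=\operatorname{Det}K_1(\eta)\,\operatorname{Det}K_1(-\eta).\tag{9}$$

### Step 3: translation along the strip

Let $U=X^qY$. Multiplication by $U$ preserves levels. Define

$$\pi(X^xY^y)=X^{x-qy-m},\qquad V_k=\operatorname{span}(X^{-k},X^{-k+2},\dots,X^k).$$

On level $\lambda\in[0,2m]$, the cells of the pillow correspond to the values of $x+y$ in $[-1,2n-1]$ that are congruent to $\lambda$ modulo $q+1$. Since $n>r$, they form a nonempty run of consecutive $U$-translates.

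So $\pi$ maps $B$ onto $V_m$ and $W$ onto $V_{m-1}$. The kernels are $(1-U)B'$ and $(1-U)W'$, where $B'$ and $W'$ are the spans of the black and white cells of

$$P'=\{(x,y):-1\le x+y\le2n-q-2,\quad 0\le x-qy\le2m\}.$$

Define $K':B'\to W'$ by the same rule as $K$. This is possible because $2n-q-2$ is odd. Let $T:V_m\to V_{m-1}$ multiply by $X-X^{-1}+\eta(X^q-X^{-q})$ and discard the exponents of absolute value greater than $m$. Then

$$K(1-U)=(1-U)K',\qquad \pi K=T\pi.$$

The half-turn $\sigma'=U^{-1}\sigma$ sends $(x,y)$ to $(2n-1-q-x,\,-2-y)$. It preserves $P'$ and satisfies $\sigma(1-U)=-(1-U)\sigma'$. Also, $\pi$ carries $\sigma$ to the involution $X\mapsto X^{-1}$. Taking eigenspaces of these involutions gives a commutative diagram with exact rows:

$$\begin{array}{ccccccccc}
0&\to&B'^{+}&\xrightarrow{1-U}&B^-&\xrightarrow{\ \pi\ }&V_m^-&\to&0\\
&&\downarrow K_1'&&\downarrow K_1&&\downarrow T_1\\
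0&\to&W'^{-}&\xrightarrow{1-U}&W^+&\xrightarrow{\ \pi\ }&V_{m-1}^+&\to&0.
\end{array}$$

Here $K_1'$ and $T_1$ are the restrictions of $K'$ and $T$. Both $V_m^-$ and $V_{m-1}^+$ have dimension $e=\lfloor(m+1)/2\rfloor$. So $K_1$ is block triangular with square diagonal blocks, and both blocks are invertible at $\eta=0$. Thus

$$\operatorname{Det}K_1=\Lambda(\eta)\,g(\eta),\qquad\text{where }\Lambda=\operatorname{Det}K_1'\text{ and }g=\operatorname{Det}T_1.$$

The half-turn $\sigma'$ preserves the parity of $y$, so it *commutes* with $J$. Hence $\Lambda(-\eta)=\Lambda(\eta)$, and (9) becomes

$$Z_n^q(-\eta^2)=\Lambda(\eta)^2\,g(\eta)\,g(-\eta).$$

The left side has integer coefficients, and all the factors have constant term 1. By Gauss's lemma, $\Lambda\in\mathbb Z[\eta^2]$ and $g\in\mathbb Z[\eta]$. Setting $\eta=i$ gives

$$\mathrm M(P_n^q)=\Lambda(i)^2\,|g(i)|^2,\qquad \Lambda(i)\in\mathbb Z,\quad g(i)\in\mathbb Z[i].\tag{10}$$

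### Step 4: the small factor

The polynomial $G_q$ has degree $r$ and $r$ distinct real roots, so all its critical points and critical values are real. Hence the roots $\theta_1,\dots,\theta_r$ of $G_q-i$ are distinct and non-real.

Put $\theta=X^2+X^{-2}$, and write $m+1=2e+\delta$ with $\delta\in\{0,1\}$. Define monic polynomials $p_k$ of degree $k$ by $p_0=1$ and

$$(X+X^{-1})^\delta\,p_k(\theta)=X^{2k+\delta}+X^{-2k-\delta}\qquad(k\ge1).$$

The elements $(X+X^{-1})^\delta p_k(\theta)$ with $0\le k<e$ form a basis of $V_{m-1}^+$.

For a polynomial $\Pi(\theta)$, consider the operator on $\operatorname{span}(p_0,\dots,p_{e-1})$ that multiplies by $\Pi$ and discards $p_e,p_{e+1},\dots$. Let $\Delta(\Pi)$ be its determinant. Multiplication by $X-X^{-1}$ is an isomorphism $V_{m-1}^+\to V_m^-$. Composing it with $T_1$ and using (4), we get

$$g(\eta)=\frac{\Delta\bigl((\theta-2)(1+\eta G_q)\bigr)}{\Delta(\theta-2)}.\tag{11}$$

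We use the following Christoffel-type identity. If $\Pi$ is monic with simple roots $\xi_0,\dots,\xi_h$, then

$$\Delta(\Pi)=\pm\frac{\det\bigl(p_{e+k}(\xi_j)\bigr)_{0\le j,k\le h}}{\prod_{j<k}(\xi_k-\xi_j)}.\tag{12}$$

To prove it, note that $\Delta(\Pi)$ is the determinant of the list

$$(\Pi p_0,\dots,\Pi p_{e-1},\ p_e,\dots,p_{e+h})$$

in the basis $p_0,\dots,p_{e+h}$. The list $(\Pi p_0,\dots,\Pi p_{e-1},1,\theta,\dots,\theta^h)$ has determinant $\pm1$, since it contains one monic polynomial of each degree. So $\pm\Delta(\Pi)$ is the determinant of the remainders of $p_e,\dots,p_{e+h}$ modulo $\Pi$, in the basis $1,\dots,\theta^h$. Evaluating at the roots of $\Pi$ gives (12).

Now set $\eta=i$ in (11). The denominator is $\pm p_e(2)$. The numerator is $i^e\Delta(\Pi)$ with $\Pi=(\theta-2)(G_q-i)$, whose roots are $2,\theta_1,\dots,\theta_r$. By (4),

$$p_{e+k}-p_{e+k-1}=(\theta-2)\,G_{m+2k}\qquad(k\ge1).$$

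Take differences of consecutive columns in (12) and expand along the row of the root 2. The determinant becomes

$$p_e(2)\,\prod_{j=1}^r(\theta_j-2)\cdot\det\bigl(G_{m+2k}(\theta_j)\bigr)_{1\le j,k\le r}.$$

The factor $p_e(2)$ cancels against the denominator of (11), and the factors $\theta_j-2$ cancel against the Vandermonde product. So $|g(i)|^2=s_{n,q}$. Together with (10), this proves (a).

### Step 5: recurrence and growth

Since $\theta_j$ is not real, we can write $\theta_j=t_j+t_j^{-1}$ with $t_j=X_j^2$ and $|t_j|>1$. By (4) and multilinearity in the rows,

$$\det\bigl(G_{m+2k}(\theta_j)\bigr)=\frac{\displaystyle\sum_{\epsilon\in\{\pm1\}^r}\ \prod_j\epsilon_jX_j^{\epsilon_j(m+2)}\prod_{j<k}\bigl(t_k^{\epsilon_k}-t_j^{\epsilon_j}\bigr)}{\displaystyle\prod_j(X_j-X_j^{-1})(X_j+X_j^{-1})^\delta}.$$

The denominator depends only on the parity of $n$. So along each parity class the determinant is a linear combination of $2^r$ geometric progressions, and its squared modulus is a linear combination of at most $4^r$. This proves (b).

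The term with all $\epsilon_j=1$ strictly dominates the others in exponential growth. Its coefficient is nonzero, because the $t_j$ are distinct. Hence

$$s_{n+2,q}/s_{n,q}\to|t_1\cdots t_r|^2.$$

The $t_j$ are the roots outside the unit circle of the monic polynomial $t^r\bigl(G_q(t+t^{-1})-i\bigr)$. At $t=e^{2i\phi}$, its squared modulus is $1+\sin^2q\phi/\sin^2\phi$. Jensen's formula gives the limit in (c). In particular, $\log s_{n,q}=O(n)$.

Finally, let $k=\lfloor n/q\rfloor$. The pillow contains the Aztec diamond of order $k$ whose rows $y=j$ and $y=-1-j$, for $0\le j<k$, are

$$(q-1)k+j\le x\le(q+1)k-1-j.$$

The rest of each row of the pillow consists of intervals of even length, so it can be tiled horizontally. The diamond has $2^{k(k+1)/2}$ tilings [1], so $\mathrm M(P_n^q)\ge2^{k(k+1)/2}$. The pillow has $O(n^2)$ cells, so also $\log\mathrm M(P_n^q)=O(n^2)$. Therefore $\log\ell_{n,q}$ has order $n^2$. ∎
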